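\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\qquad$\square$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\quad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ud}{ud}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\begin{center}
{\large\textbf{ULTRADISCRETIZATION OF SOLVABLE CHAOTIC MAPS\\[1mm]
ASSOCIATED WITH ABELIAN VARIETIES\\[1mm] OF ARBITRARY DIMENSION}}\\[4mm]
Claude. Autonomous unpublished manuscript
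\end{center}

\begin{abstract}
For every dimension $g$, level $N\geq3$ and multiplier $m\geq2$, we construct a piecewise linear
chaotic map which realizes multiplication by $m$ on a tropical abelian variety and is solved by
ultradiscrete theta functions. We prove that multiplication by $m$ on the complex abelian variety is
given by polynomials of the least possible degree $m^2$ whose termwise ultradiscretization, with all
signs discarded, induces this map, and that the solutions converge as well. The duplication map of
the Hesse cubic curve, studied by Kajiwara, Kaneko, Nobe and Tsuda, is an instance with
$(g,N,m)=(1,3,2)$. We also remove the minus-sign problem from every rational function on these
varieties by at most tripling its degree, and obtain an ultradiscrete addition formula which needs no
case distinction.
\end{abstract}

\section{Introduction}
Ultradiscretization \cite{TTMS} turns a rational difference equation into a piecewise linear one: one
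puts $x=e^{X/\epsilon}$ and lets $\epsilon\to+0$, so that sums become maxima. For positive solutions of
subtraction-free equations, the limit of a solution solves the limit equation. When minus signs are
present, the largest terms may cancel along the solution, and this conclusion can fail. The difficulty
is known as the minus-sign problem; see, for example, \cite{KL}.

Solvable chaotic maps are a natural testing ground for this problem. The tent map and its solution
were derived from the duplication formula of Jacobi's sn function in \cite{KNT}. Kajiwara, Kaneko, Nobe
and Tsuda \cite{KKNT} then treated the duplication map of the Hesse cubic curve, whose formula
contains minus signs. They proved that, under a special parametrization, its theta function solution
tends to the general solution of the map obtained by ignoring the signs. Nobe \cite{Nobe1,Nobe2}
extended the computation to addition, and there the problem does occur: each of the three classical
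biquadratic formulas has the correct limit for only six of the nine pairs of edges of the tropical
curve. The tropical group law of honeycomb cubics was described in \cite{CS}, and theta
parametrizations of Edwards curves were ultradiscretized in \cite{NT}. All these works concern elliptic
curves.

In higher dimensions the functions themselves are well understood. Tropical theta functions were
developed in \cite{MZ,Sumi}, with roots in the theory of degenerations \cite{AN}. Foster, Rabinoff,
Shokrieh and Soto \cite{FRSS} showed that non-archimedean theta functions tropicalize to them.
Kawaguchi and Yamaki \cite{KY} proved the converse lifting theorem, and showed that those of level at
least three separate the points of a tropical abelian variety. Fay's three-term identity has also been
ultradiscretized \cite{IT}. These results do not say whether the polynomial equations of a dynamical
system on an abelian variety survive the limit. Such equations have many terms with alternating signs,
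and they are determined only modulo the ideal of the variety. One must therefore ask whether any choice
of them works.

In this paper we answer this question affirmatively in every dimension and at every level $N\geq3$,
the range of Lefschetz's embedding theorem. In Section 2 we construct an explicit piecewise linear
multiplication map on a tropical abelian variety and solve it. In Section 3 we write the multiplication
map of a complex abelian variety in a basis of monomials selected by minimizing a variance. Section 4
contains the main results. The termwise limit of the second map restricts to the first (Theorem
\ref{thm:main}), and the solutions converge without a special parametrization (Theorem \ref{thm:sol}).
Every rational function of degree $e$ has a formula with the correct termwise limit, of degree $3e$ if
$N=3$ and $2e$ if $N\geq4$. The group law has a single such formula, of bidegree $(3,3)$ or $(2,2)$
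respectively (Theorem \ref{thm:all}). We end by returning to the Hesse cubic curve, where we recover
the theorem of \cite{KKNT}, extend it to every multiplier, and show that bidegree $(2,2)$ is
impossible.

\section{Multiplication map on tropical abelian variety}
\subsection{Multiplication map}
We fix integers $g\geq1$, $N\geq3$, $m\geq2$, a subgroup $\Gamma\subset N\Z^g$ of finite index, a
vector $\alpha\in\frac12\Z^g$, and a positive definite real symmetric $g\times g$ matrix $B$. The basic
case is $\Gamma=N\Z^g$. We write
\[
\langle u,w\rangle={}^t u Bw,\qquad \|u\|^2=\langle u,u\rangle,\qquad
\kappa=1-\frac2N\geq\frac13 .
\]
The torus $J=\R^g/\Gamma$ is our tropical abelian variety, and $\rho$ denotes the distance on it. For
$d\geq1$ let $I_d=(d\alpha+\Z^g)/d\Gamma$. The ultradiscrete theta functions of degree $d$ are the
$\Gamma$-periodic functions
\begin{equation}
\Theta^{(d)}_c(u)=-\frac d2\min_{\gamma\in\Gamma}\Bigl\|u-\frac cd-\gamma\Bigr\|^2,\qquad c\in I_d.
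\end{equation}
They differ from the usual ones \cite{MZ,Sumi} by a common quadratic term:
$\Theta^{(d)}_c(u)+\frac d2\|u\|^2$ is convex and piecewise linear. We put $I=I_1$,
$\Theta_a=\Theta_a^{(1)}$ and $\Theta=(\Theta_a)_{a\in I}$. Let $\Sigma$ be the image of $\Theta$ in
$\cP=\R^I/\R(1,\dots,1)$.

For a tuple $a=(a_1,\dots,a_d)$ of vectors, let $\bar a$ be its mean, and put
\begin{equation}
Q(a)=\sum_j\|a_j-\bar a\|^2=\frac1d\sum_{j<l}\|a_j-a_l\|^2,\quad\text{so that}\quad
\sum_j\|u-a_j\|^2=d\|u-\bar a\|^2+Q(a).\label{eq:Q}
\end{equation}
We call $a\in(\alpha+\Z^g)^d$ \emph{reduced} if it minimizes $Q$ among the tuples in $(\alpha+\Z^g)^d$
with the same sum.

\begin{lemma}\label{lem:red}
If $a$ is reduced, then each difference $w=a_j-a_l$ satisfies
\begin{equation}
\langle w,k\rangle\geq-\|k\|^2\qquad(k\in\Z^g).\label{eq:vor}
\end{equation}
Any $w\in\R^g$ satisfying \eqref{eq:vor} has $\|w+\gamma\|^2\geq\|w\|^2+\kappa\|\gamma\|^2$ for all
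$\gamma\in\Gamma$. Consequently, a reduced tuple satisfies $Q(a+\gamma)-Q(a)\geq\kappa Q(\gamma)$ for
all $\gamma\in\Gamma^d$.
\end{lemma}
\pf Replacing $(a_j,a_l)$ by $(a_j+k,a_l-k)$ preserves the sum and changes $Q$ by
$2\langle w,k\rangle+2\|k\|^2$. This gives \eqref{eq:vor}. For $\gamma=Nk$ we have
$2\langle w,\gamma\rangle\geq-2N\|k\|^2=-\frac2N\|\gamma\|^2$, which is the second assertion. The last
one follows by summing over the pairs $j<l$.\qed

Condition \eqref{eq:vor} says that $w/2$ lies in the Voronoi cell of $\Z^g$. Voronoi and Delaunay cells
are also the basic tools of \cite{AN,KY}.

For each class in $I_d$ we fix a representative $c$ and a reduced tuple $a^c$ with sum $c$. We define
\begin{equation}
\cM_c(X)=\sum_{j=1}^dX_{a^c_j}+\frac12Q(a^c)\quad(X\in\R^I),\qquad
\Delta_c(\gamma)=Q(a^c+\gamma)-Q(a^c)\quad(\gamma\in\Gamma^d).
\end{equation}
The group $\Gamma$ acts diagonally on $\Gamma^d$ and leaves $\Delta_c$ invariant. Applying
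\eqref{eq:Q} to $a^c+\gamma$, and maximizing first over the diagonal translations, we obtain
\begin{equation}
\cM_c(\Theta(u))=\max_{\gamma\in\Gamma^d}\Bigl[\Theta^{(d)}_{c+d\bar\gamma}(u)-\frac12\Delta_c(\gamma)\Bigr].
\label{eq:tropprod}
\end{equation}
The multiplication map is given explicitly as follows.

\begin{proposition}\label{prop:trop}
Take $d=m^2$ and put
\begin{equation}
\Phi_b(X)=\max_{s\in(b+\Gamma)/m\Gamma}\cM_{ms}(X),\qquad b\in I.\label{eq:Phi}
\end{equation}
Then $\Phi_b(\Theta(u))=\Theta_b(mu)$ for all $u\in\R^g$.
\end{proposition}

Here $ms\in m\alpha+\Z^g=m^2\alpha+\Z^g$, so $ms$ defines an element of $I_{m^2}$. The proof rests on
the following notion. A continuous $\Gamma$-periodic function $S$ is \emph{$d$-admissible} if
\begin{equation}
S(u+\bar\gamma)-S(u)\leq\frac\kappa2Q(\gamma)\qquad(u\in\R^g,\ \gamma\in\Gamma^d).\label{eq:adm}
\end{equation}
Replacing $(u,\gamma)$ by $(u+\bar\gamma,-\gamma)$ shows that the same bound holds for the absolute
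value of the left-hand side.

\begin{lemma}\label{lem:W}
Let $S$ be $d$-admissible, and put $W(c)=\min_u[S(u)-\Theta_c^{(d)}(u)]$ for $c\in I_d$. Then
\begin{equation}
W(c)-\frac12\Delta_c(\gamma)\leq W(c+d\bar\gamma),\qquad W(c)+\cM_c(\Theta(u))\leq S(u).\label{eq:W}
\end{equation}
\end{lemma}
\pf Since $\Theta^{(d)}_{c+d\bar\gamma}(u+\bar\gamma)=\Theta^{(d)}_c(u)$, admissibility gives
$W(c+d\bar\gamma)\geq W(c)-\frac\kappa2Q(\gamma)$. Lemma \ref{lem:red} now yields the first inequality.
Combining it with \eqref{eq:tropprod}, we bound $W(c)+\cM_c(\Theta(u))$ by
$\max_{c'}[W(c')+\Theta^{(d)}_{c'}(u)]\leq S(u)$.\qed

To verify admissibility we use random vectors $\xi$ with finitely many values, and write
$\Var\xi=\E\|\xi-\E\xi\|^2$. Suppose that $S(u)+\frac e2\|u\|^2$ is convex and that every value of $\xi$
is a period of $S$. Jensen's inequality gives
$S(u+\E\xi)+\frac e2\|u+\E\xi\|^2\leq S(u)+\frac e2\E\|u+\xi\|^2$, that is,
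\begin{equation}
S(u+\E\xi)-S(u)\leq\frac e2\Var\xi.\label{eq:jensen}
\end{equation}

\begin{lemma}\label{lem:mult}
The function $S(u)=\Theta_b(mu)$ is $m^2$-admissible.
\end{lemma}
\pf Let $d=m^2$ and $\gamma\in\Gamma^d$. Choose an $m$-element subset $G\subset\{1,\dots,d\}$ uniformly
at random, and put $\xi=\frac1m\sum_{j\in G}\gamma_j$. The values of $\xi$ lie in $\frac1m\Gamma$, so they
are periods of $S$, and $\E\xi=\bar\gamma$. Since
$\sum_{j\neq l}\langle\gamma_j-\bar\gamma,\gamma_l-\bar\gamma\rangle=-Q(\gamma)$, we have
\[
m^2\Var\xi=\Bigl(\frac md-\frac{m(m-1)}{d(d-1)}\Bigr)Q(\gamma)=\frac{Q(\gamma)}{m+1}.
\]
Now apply \eqref{eq:jensen} with $e=m^2$, and use $\frac1{m+1}\leq\frac13\leq\kappa$.\qed

\noindent\textbf{Proof of Proposition \ref{prop:trop}.}\quad Splitting $b+\Gamma$ into classes modulo
$m\Gamma$ gives
\begin{equation}
\Theta_b(mu)=\max_{s\in(b+\Gamma)/m\Gamma}\Theta^{(m^2)}_{ms}(u).\label{eq:tropm}
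\end{equation}
The term $\gamma=0$ in \eqref{eq:tropprod} therefore shows that $\Phi_b(\Theta(u))\geq\Theta_b(mu)$.
For $S(u)=\Theta_b(mu)$, eq.~\eqref{eq:tropm} also gives $W(ms)\geq0$. The opposite inequality then
follows from Lemmas \ref{lem:W} and \ref{lem:mult}.\qed

\begin{remark}\rm
(1) Let $g=1$ and $B=K$. A reduced tuple takes at most two adjacent values. Writing $c=da+p$ with
$a\in\alpha+\Z$ and $0\leq p<d$, we have
\begin{equation}
\cM_c(X)=(d-p)X_a+pX_{a+1}+\frac{p(d-p)}{2d}K.\label{eq:g1}
\end{equation}
(2) Let $m=2$ and $\alpha=0$, with $g$ arbitrary. If $a(s)\in\Z^g$ is nearest to $s/2$, then so is
$s-a(s)$, and the tuple containing each of them twice is reduced. With this choice,
\[
\Phi_b(X)=\max_{s\in(b+\Gamma)/2\Gamma}\Bigl[2X_{a(s)}+2X_{s-a(s)}+\frac12\|2a(s)-s\|^2\Bigr].
\]
\end{remark}

\subsection{General solution}
Adding $t$ to all the coordinates of $X$ adds $m^2t$ to each $\Phi_b(X)$. Hence
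\begin{equation}
X(n+1)=\Phi(X(n))\label{eq:umap}
\end{equation}
is a piecewise linear dynamical system on $\cP$. The map $\Theta:J\to\cP$ is injective by \cite{KY}. In
Section 4 we shall need a quantitative form of this fact, which we now prove.

Let $\delta_a(u)\geq0$ be the difference between the second smallest and the smallest of the numbers
$\frac12\|u-s\|^2$, $s\in a+\Gamma$, counted with multiplicity. It is a continuous function on $J$. The
set $D\subset J$ where some $\delta_a$ vanishes is the union of the corner loci of the $\Theta_a$, and has
measure zero.

\begin{lemma}\label{lem:sep}
For every $w\in\R^g$ there is a random vector $\xi_w$, with finitely many values in $\alpha+\Z^g$, such
that $\delta_a(w)>0$ for each of its values $a$ and
\begin{equation}
\E\bigl[\Theta_{\xi_w}(w)-\Theta_{\xi_w}(u)\bigr]\geq\frac\kappa2\rho(u,w)^2\qquad(u\in\R^g).\label{eq:sep}
\end{equation}
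\end{lemma}
\pf Take reduced $d$-tuples whose means tend to $w$ as $d\to\infty$. By \eqref{eq:vor} their entries
stay in a finite set. Along a subsequence, the frequencies of the entries converge to the law of a
random vector $\xi$ with $\E\xi=w$. The difference of any two values of $\xi$ satisfies \eqref{eq:vor},
and by averaging so does $a-w$ for every value $a$. By Lemma \ref{lem:red}, $a$ is the unique point of
$a+\Gamma$ nearest to $w$. Thus $\delta_a(w)>0$ and $\E\Theta_\xi(w)=-\frac12\Var\xi$.

Given $u$, choose $\eta\in\Gamma$, as a function of $\xi$, with
$\Theta_\xi(u)=-\frac12\|u-\xi-\eta\|^2$. A variance is half the mean square difference of two
independent copies, so Lemma \ref{lem:red} gives $\Var(\xi+\eta)\geq\Var\xi+\kappa\Var\eta$. Therefore
\[
-2\E\Theta_\xi(u)=\|u-w-\E\eta\|^2+\Var(\xi+\eta)\geq\Var\xi+\kappa\,\E\|u-w-\eta\|^2 ,
\]
and the last expectation is at least $\rho(u,w)^2$.\qed

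If $\Theta(u)-\Theta(w)=(t,\dots,t)$, then \eqref{eq:sep} shows that both $t$ and $-t$ are at least
$\frac\kappa2\rho(u,w)^2$. This reproves injectivity. Together with Proposition \ref{prop:trop} it gives
the following.

\begin{proposition}
The set $\Sigma$ is a $g$-dimensional torus invariant under \eqref{eq:umap}. The general solution on it
is
\begin{equation}
X(n)=\Theta(m^nu_0),\qquad u_0\in J.\label{eq:usol}
\end{equation}
The dynamics on $\Sigma$ is conjugate to the expanding map $u\mapsto mu$ of $J$, and so has topological
entropy $g\log m$.
\end{proposition}

\section{Multiplication map on abelian variety}
\subsection{Multiplication map}
Fix $\beta\in\frac12\Z^g$ and a real symmetric $g\times g$ matrix $R$. We consider the period matrices
\begin{equation}
\Omega=R+\frac{i}{2\pi\epsilon}B,\qquad\epsilon>0,
\end{equation}
and write $\Omega[s]={}^ts\,\Omega s$. For $c\in I_d$ and $z\in\C^g$ put
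\begin{equation}
\theta^{(d)}_c(z)=\sum_{s\in c+d\Gamma}\exp\Bigl(\frac{\pi i}{d}\Omega[s]+2\pi i\,s\cdot(z+\beta)\Bigr).
\label{eq:theta}
\end{equation}
The functions $\theta_a=\theta_a^{(1)}$, $a\in I$, form a basis of the sections of an ample line bundle
$L$ on $A_\Omega=\C^g/(\Z^g+\Omega\Gamma)$. The type of $L$ consists of the elementary divisors of
$\Gamma\subset\Z^g$, which are all divisible by $N$. By Lefschetz's theorem \cite[\S4.5]{BL},
$\theta=(\theta_a)_{a\in I}$ embeds $A_\Omega$ in $\mathbb{P}^{|I|-1}$. For $\Gamma=N\Z^g$ these are the
theta functions of level $N$.

The coefficients of our formulas depend on $\epsilon$. Let $\cK$ be the set of germs at $\epsilon=+0$
of the form
\[
\lambda=\sum_j\lambda_je^{p_j/\epsilon},\qquad\lambda_j\in\C\setminus\{0\},\quad p_1>p_2>\cdots,
\]
where either the sum is finite, or $p_j\to-\infty$ and the sum converges absolutely for small
$\epsilon$. By dominated convergence, a nonzero element satisfies $\lambda\sim\lambda_1e^{p_1/\epsilon}$.
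The geometric series then shows that $\cK$ is a field. We put
\[
\ud\lambda=\lim_{\epsilon\to+0}\epsilon\log|\lambda|=p_1,\qquad\ud0=-\infty .
\]
Thus $\ud(\lambda\lambda')=\ud\lambda+\ud\lambda'$ and
$\ud(\lambda+\lambda')\leq\max[\ud\lambda,\ud\lambda']$. Let $\cR_d$ be the $\cK$-span of the
$\theta^{(d)}_c$, $c\in I_d$. These functions are linearly independent, as their Fourier supports are
disjoint.

Put $Q_\Omega(a)=\frac1d\sum_{j<l}\Omega[a_j-a_l]$. Multiply $d$ series $\theta_{a_j}$, use the identity
$\sum_j\Omega[s_j]=\frac1d\Omega[\sum_js_j]+Q_\Omega(s)$, and sum first over the diagonal translations.
This gives the classical product formula
\begin{equation}
\theta_{a_1}\cdots\theta_{a_d}=\sum_{\gamma\in\Gamma^d/\Gamma}e^{\pi iQ_\Omega(a+\gamma)}\,
\theta^{(d)}_{d\bar a+d\bar\gamma}\ \in\cR_d .\label{eq:prod}
\end{equation}
To the reduced tuples chosen in Section 2 we attach the monomials
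\begin{equation}
M_c(x)=e^{-\pi iQ_\Omega(a^c)}\,x_{a^c_1}\cdots x_{a^c_d},\qquad c\in I_d .
\end{equation}

\begin{proposition}\label{prop:basis}
The functions $M_c(\theta)$, $c\in I_d$, form a basis of $\cR_d$. More precisely,
$M_c(\theta)=\sum_{c'}T_{cc'}\theta^{(d)}_{c'}$ with $T=1+U$ and
\begin{equation}
\ud U_{cc'}\leq\max\Bigl\{-\frac12\Delta_c(\gamma):\ \gamma\in\Gamma^d\text{ non-constant},\
c+d\bar\gamma=c'\text{ in }I_d\Bigr\}<0 .\label{eq:U}
\end{equation}
\end{proposition}
\pf By \eqref{eq:prod}, the class of $\gamma$ contributes to $T_{c,\,c+d\bar\gamma}$ a term of absolute
value $e^{-\Delta_c(\gamma)/2\epsilon}$. The class of constant tuples contributes $1$. By Lemma
\ref{lem:red}, $\Delta_c\geq\kappa Q$, and $Q$ is positive definite on the lattice $\Gamma^d/\Gamma$.
This proves \eqref{eq:U}. It follows that $\det T\to1$ as $\epsilon\to+0$, so $T$ is invertible over
$\cK$.\qed

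Thus each $f=\sum_c\sigma_c\theta^{(d)}_c\in\cR_d$ equals $P_f(\theta)$ for a unique linear combination
\begin{equation}
P_f(x)=\sum_{c\in I_d}\lambda_cM_c(x),\qquad\lambda=\sigma T^{-1},\label{eq:Pf}
\end{equation}
where $\sigma$ and $\lambda$ are row vectors. We call $P_f$ the \emph{reduced form} of $f$. Together
with \eqref{eq:prod}, this shows that $\cR_d\cR_e\subset\cR_{d+e}$. That $f$ is some polynomial in
$\theta$ is an instance of Koizumi's theorem on projective normality \cite{Koizumi}. What matters for us
is the particular choice \eqref{eq:Pf}.

Splitting the series of $\theta_b(mz)$ into classes modulo $m\Gamma$, we find
\begin{equation}
\theta_b(mz)=\sum_{s\in(b+\Gamma)/m\Gamma}e^{2\pi i(1-m)s\cdot\beta}\,\theta^{(m^2)}_{ms}(z).\label{eq:mz}
\end{equation}
The coefficients are well defined because $m(m-1)\beta\in\Z^g$. Let $F_b$ be the reduced form of
$\theta_b(mz)$. Our rational map is
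\begin{equation}
x(n+1)=[F_b(x(n))]_{b\in I},\qquad x(n)\in\mathbb{P}^{|I|-1}.\label{eq:map}
\end{equation}
Its degree $m^2$ is the least possible. Indeed, a formula of degree $d$ for the multiplication $[m]$
gives a nonzero section of $L^d\otimes[m]^*L^{-1}$, and this bundle is numerically equivalent to
$L^{d-m^2}$.

\subsection{General solution}
We have $F_b(\theta(z))=\theta_b(mz)$ by construction, and the $\theta_b$ have no common zero. Hence we
obtain the following.

\begin{proposition}
For small $\epsilon$, the map \eqref{eq:map} is regular on $A_\Omega$ and preserves it. The general
solution on $A_\Omega$ is
\begin{equation}
x(n)=[\theta_a(m^nz_0)]_{a\in I},\qquad z_0\in\C^g.\label{eq:sol}
\end{equation}
\end{proposition}

The matrix $\Omega$ takes the place of the conserved modulus of the Hesse cubic curve. It enters the
coefficients of \eqref{eq:map}, and our statements concern the orbits on $A_\Omega$. For the Hesse
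pencil it can be eliminated, as we shall see in Section 4.4.

\section{Ultradiscretization}
\subsection{Ultradiscretization of map}
The termwise ultradiscretization of a polynomial $P=\sum_\nu\lambda_\nu x^\nu$ over $\cK$ is
\[
P^{\rm ud}(X)=\max_\nu\,[\ud\lambda_\nu+\nu\cdot X].
\]
It ignores the signs and phases of the coefficients. For example, $M_c^{\rm ud}=\cM_c$. We can now state
the main theorem.

\begin{theorem}\label{thm:main}
For all $g\geq1$, $N\geq3$ and $m\geq2$, the polynomials $F_b$ of degree $m^2$ satisfy both
\begin{equation}
F_b(\theta(z))=\theta_b(mz)\quad(z\in\C^g)\qquad\text{and}\qquad
F_b^{\rm ud}(\Theta(u))=\Theta_b(mu)\quad(u\in\R^g).
\end{equation}
Thus the termwise ultradiscretization of the rational map \eqref{eq:map} preserves $\Sigma$, coincides
there with the piecewise linear map \eqref{eq:umap}, and has \eqref{eq:usol} as its general solution on
$\Sigma$.
\end{theorem}

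\noindent\textbf{Observation:}\quad The danger comes from monomials which are larger than
$\theta_b(mz)$ and cancel one another. The sum \eqref{eq:mz} has no such terms, by \eqref{eq:tropm}, but
it is not a polynomial in $\theta$. Converting it into one produces infinitely many corrections. Each
correction shifts the peak of a theta function by some $\bar\gamma$, and multiplies it by a factor of
size at most $e^{-\kappa Q(\gamma)/2\epsilon}$. Admissibility says precisely that this factor compensates
for the shift.\par\medskip

We prove this in a form which will be used again. For $0\neq f=\sum_c\sigma_c\theta^{(d)}_c\in\cR_d$ put
\begin{equation}
S_f(u)=\max_{c\in I_d}\,[\ud\sigma_c+\Theta^{(d)}_c(u)].
\end{equation}
This function is $\Gamma$-periodic, and $S_f(u)+\frac d2\|u\|^2$ is convex.

\begin{proposition}\label{prop:key}
If $S_f$ is $d$-admissible, then $P_f^{\rm ud}(\Theta(u))=S_f(u)$ for all $u\in\R^g$.
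\end{proposition}
\pf The monomials $M_c$ are pairwise non-proportional by Proposition \ref{prop:basis}. Hence
$P_f^{\rm ud}=\max_c[\ud\lambda_c+\cM_c]$. From $\sigma=\lambda T$, \eqref{eq:U} and
\eqref{eq:tropprod}, we get
\[
S_f(u)\leq\max_{c,\gamma}\Bigl[\ud\lambda_c-\frac12\Delta_c(\gamma)+\Theta^{(d)}_{c+d\bar\gamma}(u)\Bigr]
=P_f^{\rm ud}(\Theta(u)).
\]

For the opposite inequality, let $W$ be the function attached to $S=S_f$ in Lemma \ref{lem:W}. Call a
row vector $\omega$ over $\cK$ \emph{dominated} if $\ud\omega_c\leq W(c)$ for all $c$. The vector $\sigma$
is dominated, by the definition of $S_f$. If $\omega$ is dominated then so is $\omega U$, by
\eqref{eq:U} and the first inequality in \eqref{eq:W}. Iterating $\lambda=\sigma-\lambda U$ gives
\[
\lambda=\sum_{k=0}^{n-1}\sigma(-U)^k+\lambda(-U)^n .
\]
Every term of the sum is dominated. All the entries of $U$ have negative $\ud$, so the last term is
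also dominated when $n$ is large. Thus $\ud\lambda_c\leq W(c)$ for all $c$, and the second inequality in
\eqref{eq:W} yields $P_f^{\rm ud}(\Theta(u))\leq S_f(u)$.\qed

\noindent\textbf{Proof of Theorem \ref{thm:main}.}\quad Let $f(z)=\theta_b(mz)$. The coefficients in
\eqref{eq:mz} have absolute value $1$, so $S_f(u)=\Theta_b(mu)$ by \eqref{eq:tropm}. This function is
$m^2$-admissible by Lemma \ref{lem:mult}, and Proposition \ref{prop:key} applies. The agreement with
$\Phi_b$ on $\Sigma$ is Proposition \ref{prop:trop}.\qed

\begin{remark}\rm
The inequality $\frac1{m+1}\leq1-\frac2N$, used in Lemma \ref{lem:mult}, is an equality exactly when
$(N,m)=(3,2)$. The map of \cite{KKNT} is therefore the borderline case of the argument.
\end{remark}

\subsection{Ultradiscretization of general solution}
Every $z\in\C^g$ can be written uniquely as
\begin{equation}
z=v-\frac{i}{2\pi\epsilon}Bu,\qquad u,v\in\R^g.\label{eq:z}
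\end{equation}
For a solution \eqref{eq:sol}, let $X^\epsilon(n)\in\cP$ be the point with coordinates
$\epsilon\log|x_a(n)|$. Recall that $D$ is the union of the corner loci of the $\Theta_a$.

\begin{theorem}\label{thm:sol}\hfill
\begin{enumerate}
\item Let $z_0=z_0(\epsilon)$ be any family of initial values such that $X^\epsilon(0)$ tends to a point
$\Theta(u_0)$ of $\Sigma$, or such that the coordinate $u$ of $z_0$ tends to $u_0$. Then
\begin{equation}
\lim_{\epsilon\to+0}X^\epsilon(n)=\Theta(m^nu_0)\label{eq:conv}
\end{equation}
for every $n$ with $m^nu_0\notin D$. In particular, for almost every $u_0$ this holds for all $n\geq0$.
\item There is a null set $Z\subset\R^g$ with the following property. If
$z_0=v_0-\frac i{2\pi\epsilon}Bu_0$ with fixed $v_0\notin Z$, then \eqref{eq:conv} holds for every
$u_0\in\R^g$ and every $n\geq0$.
\item If $R=0$, $\beta=0$ and $z_0=-\frac i{2\pi\epsilon}Bu_0$, then
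$X^\epsilon(n)=\Theta(m^nu_0)+O(\epsilon)$, uniformly in $u_0$ and $n$.
\end{enumerate}
\end{theorem}

We use the following estimates, which are proved in Appendix A. The second is a complex analytic
counterpart of the tropicalization of theta functions in \cite{FRSS}.

\begin{lemma}\label{lem:est}
Let $z$ be as in \eqref{eq:z}.
\begin{enumerate}
\item There is a constant $C$ such that, for all $a\in I$, $u,v\in\R^g$ and $0<\epsilon\leq1$,
\begin{equation}
\Bigl|\,|\theta_a(z)|\,e^{-(\frac12\|u\|^2+\Theta_a(u))/\epsilon}-1\Bigr|\leq Ce^{-\delta_a(u)/\epsilon}.
\label{eq:est}
\end{equation}
\item For $0\neq f\in\cR_d$ there is a null set $Z_f\subset\R^g$ such that
\begin{equation}
\lim_{\epsilon\to+0}\epsilon\log|f(z)|=\frac d2\|u\|^2+S_f(u)\qquad(u\in\R^g,\ v\notin Z_f).\label{eq:gen}
\end{equation}
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{thm:sol}.}\quad (1) Let $u_\epsilon$ be the coordinate $u$ of
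$z_0(\epsilon)$. We first show that $X^\epsilon(0)\to\Theta(u_0)$ forces $u_\epsilon\to u_0$ in $J$. Since
$J$ is compact, it suffices to consider a sequence $\epsilon\to+0$ along which $u_\epsilon\to w$ in $J$,
and to prove that $w=u_0$. Put $\ell_a=\epsilon\log|\theta_a(z_0)|-\frac12\|u_\epsilon\|^2$. By
\eqref{eq:est}, $\limsup\ell_a\leq\Theta_a(w)$ for all $a$, and $\ell_a\to\Theta_a(w)$ if
$\delta_a(w)>0$. Such an index $a$ exists by Lemma \ref{lem:sep}. By hypothesis,
$\ell_a=\Theta_a(u_0)+t_\epsilon+o(1)$ with $t_\epsilon$ independent of $a$. Hence $t_\epsilon$ has a
limit $t$, and
\[
t\leq\Theta_a(w)-\Theta_a(u_0)\quad\text{for all $a$, with equality if }\delta_a(w)>0 .
\]
Averaging over $a=\xi_w$ gives $t\geq\frac\kappa2\rho(u_0,w)^2$. Averaging over $a=\xi_{u_0}$ gives
$t\leq-\frac\kappa2\rho(u_0,w)^2$. Therefore $w=u_0$.

Under either hypothesis we now have $m^nu_\epsilon\to m^nu_0$ in $J$. If $m^nu_0\notin D$, all the
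$\delta_a(m^nu_\epsilon)$ stay away from zero, and \eqref{eq:est} at $z=m^nz_0$ gives \eqref{eq:conv}. The
set of $u_0$ whose orbit meets $D$ is a countable union of null sets.

(2) Take $Z=\bigcup_{n\geq0}\bigcup_{a\in I}m^{-n}Z_{\theta_a}$ and apply \eqref{eq:gen}.

(3) In this case all the terms of the series for $\theta_a(m^nz_0)$ are positive, so the sum is at least
its largest term. Together with \eqref{eq:est}, this shows that
$\theta_a(z)e^{-(\frac12\|u\|^2+\Theta_a(u))/\epsilon}$ lies in $[1,1+C]$ for $z=m^nz_0$ and
$u=m^nu_0$.\qed

\subsection{Ultradiscretization of rational functions and addition}
A rational function on the family $A_\Omega$, with coefficients in $\cK$, is a ratio $f_1/f_2$ of two
elements of some $\cR_e$. By \eqref{eq:gen}, its ultradiscrete limit at generic phases $v$ is
$S_{f_1}-S_{f_2}$. The next theorem says that this limit can always be read off termwise from a suitable
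formula.

\begin{theorem}\label{thm:all}
Put $r=3$ if $N=3$, and $r=2$ if $N\geq4$.
\begin{enumerate}
\item For any nonzero $f_1,\dots,f_p\in\cR_e$, there are homogeneous polynomials $P_1,\dots,P_p$ of
degree $re$ over $\cK$ such that, for all $j,l$ and all $u\in\R^g$,
\[
\frac{P_j(\theta)}{P_l(\theta)}=\frac{f_j}{f_l},\qquad
P_j^{\rm ud}(\Theta(u))-P_l^{\rm ud}(\Theta(u))=S_{f_j}(u)-S_{f_l}(u).
\]
\item There are polynomials $P_b(x,y)$, $b\in I$, of bidegree $(r,r)$ over $\cK$ such that
$[P_b(\theta(z),\theta(z'))]_b=[\theta_b(z+z')]_b$ as rational maps, and
\begin{equation}
\bigl(P_b^{\rm ud}(\Theta(u),\Theta(u'))\bigr)_{b\in I}=\Theta(u+u')\quad\text{in $\cP$, for all }
u,u'\in\R^g.\label{eq:add}
\end{equation}
\end{enumerate}
\end{theorem}

The idea is to multiply by a common factor whose ultradiscrete limit has small periods.

\begin{lemma}\label{lem:flat}
Let $S_1$ be $\Gamma$-periodic with $S_1+\frac e2\|u\|^2$ convex. Let $S_2$ be $\frac1e\Z^g$-periodic
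with $S_2+\frac{(r-1)e}2\|u\|^2$ convex. Then $S_1+S_2$ is $re$-admissible.
\end{lemma}
\pf Let $d=re$ and $\gamma\in\Gamma^d$. Let $\xi=\gamma_j$, where $j$ is uniform in $\{1,\dots,d\}$. Then
$\E\xi=\bar\gamma$ and $\Var\xi=Q(\gamma)/d$, so \eqref{eq:jensen} gives
$S_1(u+\bar\gamma)-S_1(u)\leq Q(\gamma)/2r$.

If $N=3$ or $4$, then $r$ divides $N$ and $1/r=\kappa$. Hence $\bar\gamma\in\frac1e\Z^g$ is a period of
$S_2$, and \eqref{eq:adm} follows.

If $N\geq5$, then $r=2$. The average of $Ne$ independent copies of $\xi$ takes values in
$\frac1e\Z^g$, and has mean $\bar\gamma$ and variance $Q(\gamma)/(dNe)$. By \eqref{eq:jensen},
$S_2(u+\bar\gamma)-S_2(u)\leq Q(\gamma)/(2dN)\leq Q(\gamma)/4N$. Finally,
$\frac14+\frac1{4N}\leq\frac\kappa2$ for $N\geq5$.\qed

\noindent\textbf{Proof of Theorem \ref{thm:all}.}\quad Put $h_k=\sum_{c\in I_k}\theta^{(k)}_c$. Then
\[
H_k(u):=S_{h_k}(u)=-\frac k2\min_{c\in k\alpha+\Z^g}\Bigl\|u-\frac ck\Bigr\|^2
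\]
is $\frac1k\Z^g$-periodic. Note also that $S_{fh}=S_f+S_h$, by \eqref{eq:gen}.

(1) Take $k=(r-1)e$, and let $P_j$ be the reduced form of $f_jh_k\in\cR_{re}$. By Lemma \ref{lem:flat},
$S_{f_j}+H_k$ is $re$-admissible. Proposition \ref{prop:key} gives
$P_j^{\rm ud}(\Theta(u))=S_{f_j}(u)+H_k(u)$.

(2) We apply the preceding results in dimension $2g$, to the data $\Gamma\oplus\Gamma$, $B\oplus B$,
$R\oplus R$, $(\alpha,\alpha)$ and $(\beta,\beta)$. The theta functions of degree $d$ for these data are
the products $\theta^{(d)}_c(z)\theta^{(d)}_{c'}(z')$.

Consider the term of $\theta_b(z+z')\theta_{b'}(z-z')$ indexed by $(s,s')\in(b+\Gamma)\times(b'+\Gamma)$.
Putting $c=s+s'$ and $c'=s-s'$, we can write it as
\[
e^{-2\pi i\,c'\cdot\beta}\exp\Bigl(\frac{\pi i}2(\Omega[c]+\Omega[c'])
+2\pi i\,c\cdot(z+\beta)+2\pi i\,c'\cdot(z'+\beta)\Bigr).
\]
The set of pairs $(c,c')$ and the first factor are both invariant under $2\Gamma\oplus2\Gamma$. Hence
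$\theta_b(z+z')\theta_{b'}(z-z')$ belongs to $\cR_2$, and
\[
f_b=\theta_b(z+z')\,h_1(z-z')\,\bigl(h_1(z)h_1(z')\bigr)^{r-2}\in\cR_r .
\]
Applying \eqref{eq:gen} to $f_b$ and to each of its factors, we find
\[
S_{f_b}(u,u')=\Theta_b(u+u')+H_1(u-u')+(r-2)\bigl(H_1(u)+H_1(u')\bigr).
\]
By Lemma \ref{lem:flat} with $e=1$, this function is $r$-admissible in each of $u$ and $u'$ when the
other is fixed. Since $Q$ is additive over the two factors, it is $r$-admissible in $(u,u')$.

Let $P_b$ be the reduced form of $f_b$, with the coordinate indexed by $(a,a')$ replaced by
$x_ay_{a'}$. The monomials $M_c$ remain non-proportional after this substitution, because they give
linearly independent functions of $(z,z')$. So Proposition \ref{prop:key} shows that
$P_b^{\rm ud}(\Theta(u),\Theta(u'))=S_{f_b}(u,u')$. This differs from $\Theta_b(u+u')$ by a term
independent of $b$.\qed

\subsection{Hesse cubic curve}
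Let $g=1$, $\Gamma=3\Z$, $\alpha=\beta=\frac12$, $B=K>0$ and $R=0$. We label the coordinates by
$k=0,1,2$ instead of $a=k-\frac12$, and write $\vartheta_k=\theta_{k-1/2}$. With $\tau=3\Omega$, these are
the theta functions of \cite{KKNT}, and $A_\Omega$ is a curve $x_0^3+x_1^3+x_2^3=3\mu x_0x_1x_2$. In the
coordinates $X=X_0-X_2$ and $Y=X_1-X_2$, the points $u=0,1,2$ go to $(K,K)$, $(-K,0)$ and $(0,-K)$. The
torus $\Sigma$ is the triangle with these vertices, whose equation is
\begin{equation}
K=\max[3X,3Y,0]-X-Y.\label{eq:K}
\end{equation}

Up to constant factors, the $M_c$ are the monomials not divisible by $x_0x_1x_2$. The duplication
formulas of \cite[Proposition 3.2]{KKNT} contain only such monomials. By the uniqueness of reduced forms,
for $m=2$ we therefore have
\[
(F_0,F_1,F_2)=\vartheta_0(0)^{-3}\bigl(x_1(x_2^3-x_0^3),\ x_0(x_1^3-x_2^3),\ x_2(x_0^3-x_1^3)\bigr),
\]
so \eqref{eq:map} is exactly the map of that paper.

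After the modular transformation made in the proof of \cite[Theorem 4.2]{KKNT}, the parametrization used
there becomes
\[
\Omega=\frac{iK}{2\pi\epsilon},\qquad v=0,\qquad
u=\frac{u_0}K\Bigl(1+\Bigl(\frac{2\pi\epsilon}{9K}\Bigr)^2\Bigr).
\]
Here $D=\Z/3\Z$, so Theorem \ref{thm:sol}(1) gives the limit found there whenever
$2^nu_0\notin K\Z$, and it allows arbitrary phases $v$. If $2^nu_0\in K\Z\setminus\{0\}$, the two largest
terms of one series have ratio $-e^{c\epsilon}$ with $c\neq0$. Their sum loses only a factor of order
$\epsilon$, and the limit persists. The value $u_0=0$ has to be excluded, since $\vartheta_2(0)=0$.

The addition and duplication formulas do not contain $\mu$ (see Appendix B). Hence, for every $m$,
multiplication by $m$ on the members of the pencil is a single rational map of the plane with constant
coefficients.

\begin{corollary}
For every $m\geq2$, the termwise ultradiscretization of this plane map is, on all of $\R^2$, the map
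$(X,Y)\mapsto(\Phi_0-\Phi_2,\Phi_1-\Phi_2)$ given by \eqref{eq:Phi}, \eqref{eq:g1} and \eqref{eq:K}. It
conserves $K$, and for $K>0$ its general solution is \eqref{eq:usol}.
\end{corollary}
\pf Write each component of the map as a ratio of polynomials with constant coefficients. Take a point
$(X,Y)\neq(0,0)$ at which each of these polynomials has a single largest monomial. It equals
$\Theta(u_0)$ for some $u_0$, with $K>0$ given by \eqref{eq:K}. Along a solution as in Theorem
\ref{thm:sol}(2), no cancellation occurs at $n=0$. The termwise limit of the map at $(X,Y)$ is thus
$\lim X^\epsilon(1)=\Theta(mu_0)=\Phi(\Theta(u_0))$. Such points are dense in $\R^2$, and both maps are
continuous.\qed

For example, $m=3$ gives the solvable chaotic map
\begin{equation}
\begin{split}
X_{n+1}&=\max[6X_n+3Y_n,\,6Y_n,\,3X_n]-X_n-Y_n-6\max[X_n,Y_n,0],\\
Y_{n+1}&=\max[3X_n+6Y_n,\,6X_n,\,3Y_n]-X_n-Y_n-6\max[X_n,Y_n,0].
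\end{split}
\end{equation}

We close with the addition formula. Theorem \ref{thm:all}(2) replaces the three cases of
\cite{Nobe1,Nobe2} by one formula of bidegree $(3,3)$. The following proposition, proved in Appendix B,
shows that the value $r=3$ cannot be lowered at level three. It also shows that the analogue of Theorem
\ref{thm:main} for addition is false: a formula of the lowest degree need not exist with the correct
limit.

\begin{proposition}\label{prop:no}
No addition formula of bidegree $(2,2)$ over $\cK$ for the Hesse cubic curve satisfies \eqref{eq:add}.
\end{proposition}

\appendix
\section{Proof of Lemma \ref{lem:est}}
Under \eqref{eq:z}, the term of \eqref{eq:theta} indexed by $s$ equals
\begin{equation}
\exp\Bigl(\frac{\pi i}dR[s]+2\pi i\,s\cdot(v+\beta)\Bigr)
\exp\Bigl(\frac d{2\epsilon}\Bigl(\|u\|^2-\Bigl\|u-\frac sd\Bigr\|^2\Bigr)\Bigr),\label{eq:term}
\end{equation}
and the first factor has absolute value $1$.

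(1) Arrange the numbers $\frac12\|u-s\|^2$, $s\in a+\Gamma$, as $q_1\leq q_2\leq\cdots$. Then
$q_1=-\Theta_a(u)$ and $q_2-q_1=\delta_a(u)$. For $\epsilon\leq1$, the left-hand side of \eqref{eq:est} is
at most
\[
\sum_{j\geq2}e^{-(q_j-q_1)/\epsilon}\leq e^{-\delta_a(u)/\epsilon}\sum_{j\geq2}e^{-(q_j-q_2)}
\leq e^{-\delta_a(u)/\epsilon}\,e^{q_2}\sum_{s\in a+\Gamma}e^{-\|u-s\|^2/2}.
\]
The factor multiplying $e^{-\delta_a(u)/\epsilon}$ is continuous and periodic in $u$, and hence bounded.

(2) Write $f=\sum_c\sigma_c\theta^{(d)}_c$. For $s\in d\alpha+\Z^g$, let $\sigma_s$ be the coefficient
belonging to the class of $s$, and let $\sigma_s^0\in\C$ be its leading coefficient when
$\sigma_s\neq0$. For fixed $u$ and $v$, eq.~\eqref{eq:term} shows that $e^{-d\|u\|^2/2\epsilon}f(z)$ is an
element of $\cK$ whose exponents are at most $S_f(u)$. The coefficient of $e^{S_f(u)/\epsilon}$ is
\[
\sum_{s\in G}\sigma^0_s\exp\Bigl(\frac{\pi i}dR[s]+2\pi i\,s\cdot(v+\beta)\Bigr),\qquad
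G=\Bigl\{s:\ \ud\sigma_s-\frac d2\Bigl\|u-\frac sd\Bigr\|^2=S_f(u)\Bigr\}.
\]
The set $G$ is finite and nonempty. The coefficient is therefore a nonzero trigonometric polynomial in
$v$, and vanishes only on a null set. It depends on $u$ only through $G$, and there are countably many
possible sets $G$. The union of the corresponding null sets is the required $Z_f$.\qed

\section{Proof of Proposition \ref{prop:no}}
By \cite[Lemma 3.3]{KKNT}, we have
$\vartheta_0(0)^2\vartheta_k(z+z')\vartheta_j(z-z')=P_{kj}(\vartheta(z),\vartheta(z'))$, where
\[
(P_{kj})_{k,j=0}^2=\begin{pmatrix}
x_1x_2y_2^2-x_0^2y_0y_1&x_0x_1y_0^2-x_2^2y_1y_2&x_0x_2y_1^2-x_1^2y_0y_2\\[1mm]
x_0x_1y_1^2-x_2^2y_0y_2&x_0x_2y_2^2-x_1^2y_0y_1&x_1x_2y_0^2-x_0^2y_1y_2\\[1mm]
x_0x_2y_0^2-x_1^2y_1y_2&x_1x_2y_1^2-x_0^2y_0y_2&x_0x_1y_2^2-x_2^2y_0y_1
\end{pmatrix}.
\]
Every addition formula $(P_0,P_1,P_2)$ of bidegree $(2,2)$ is a linear combination of the three columns.
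We recall the argument, which goes back to \cite{LR}. The ratio
$P_k(\vartheta(z),\vartheta(z'))/\vartheta_k(z+z')$ is independent of $k$, and it is holomorphic because
the $\vartheta_k$ have no common zero. It is a section of the pullback of $L$ by $(z,z')\mapsto z-z'$. This
map has compact connected fibres, so the ratio is a linear combination of the $\vartheta_j(z-z')$. Since no
conic contains the curve, $P_k=\sum_jc_jP_{kj}$. Each $c_j$ is a coefficient of $P_0$, and so belongs to
$\cK$.

Suppose that such a formula satisfies \eqref{eq:add}. The six monomials in each row of the matrix are
distinct, so $P_k^{\rm ud}=\max_j[\ud c_j+P_{kj}^{\rm ud}]$. The substitution $x_l\mapsto x_{l+1}$, with
indices modulo $3$, sends $P_{kj}$ to $P_{k+1,j+1}$, and it corresponds to $u\mapsto u-1$ on $\Sigma$.
Hence \eqref{eq:add} is preserved by cyclic permutations of $(c_0,c_1,c_2)$. After such a permutation and
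a rescaling, we may assume that $\ud c_2=0$ and $\ud c_0,\ud c_1\leq0$.

Take $u=u'=-\frac12$, so that $\Theta(u)=\Theta(u')=(0,-\frac K2,-\frac K2)$. Every monomial in the first
row contains a variable with nonzero index, which gives $P_0^{\rm ud}\leq-\frac K2$. The monomial
$x_1x_2y_0^2$ of $P_{12}$ gives $P_1^{\rm ud}\geq-K$. Thus $P_0^{\rm ud}-P_1^{\rm ud}\leq\frac K2$. On the
other hand, $\Theta(u+u')=(-\frac K8,-\frac{9K}8,-\frac K8)$, so \eqref{eq:add} requires
$P_0^{\rm ud}-P_1^{\rm ud}=K$. This is a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{AN} V. Alexeev and I. Nakamura.
On Mumford's construction of degenerating abelian varieties.
Tohoku Math. J. {\bf 51}(1999), 399--420.
\bibitem{BL} C. Birkenhake and H. Lange.
Complex abelian varieties, second edition.
Springer--Verlag, Berlin, 2004.
\bibitem{CS} M. Chan and B. Sturmfels.
Elliptic curves in honeycomb form.
arXiv:1203.2356, 2012.
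\bibitem{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto.
Non-Archimedean and tropical theta functions.
Math. Ann. {\bf 372}(2018), 891--914.
\bibitem{IT} R. Inoue and T. Takenawa.
A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice.
Comm. Math. Phys. {\bf 289}(2009), 995--1021.
\bibitem{KKNT} K. Kajiwara, M. Kaneko, A. Nobe and T. Tsuda.
Ultradiscretization of a solvable two-dimensional chaotic map associated with the Hesse cubic curve.
Kyushu J. Math. {\bf 63}(2009), 315--338; arXiv:0903.0331.
\bibitem{KNT} K. Kajiwara, A. Nobe and T. Tsuda.
Ultradiscretization of solvable one-dimensional chaotic maps.
J. Phys. A: Math. Theor. {\bf 41}(2008), 395202.
\bibitem{KL} A. Kasman and S. Lafortune.
When is negativity not a problem for the ultradiscrete limit?
J. Math. Phys. {\bf 47}(2006), 103510.
\bibitem{KY} S. Kawaguchi and K. Yamaki.
Effective faithful tropicalizations and embeddings for abelian varieties.
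arXiv:2412.18192.
\bibitem{Koizumi} S. Koizumi.
Theta relations and projective normality of abelian varieties.
Amer. J. Math. {\bf 98}(1976), 865--889.
\bibitem{LR} H. Lange and W. Ruppert.
Complete systems of addition laws on abelian varieties.
Invent. Math. {\bf 79}(1985), 603--610.
\bibitem{MZ} G. Mikhalkin and I. Zharkov.
Tropical curves, their Jacobians and theta functions.
Contemp. Math. {\bf 465}(2008), 203--230.
\bibitem{NT} H. Nakamura and R. S. Tarmidi.
On a two-parameter family of tropical Edwards curves.
arXiv:2307.02093, 2023.
\bibitem{Nobe1} A. Nobe.
On the addition formula for the tropical Hesse pencil.
RIMS K\^oky\^uroku {\bf 1765}(2011), 188--208; arXiv:1512.08063.
\bibitem{Nobe2} A. Nobe.
The group law on the tropical Hesse pencil.
arXiv:1111.0131, 2011.
\bibitem{Sumi} K. Sumi.
Tropical theta functions and Riemann--Roch inequality for tropical abelian surfaces.
arXiv:1809.10987, 2018.
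\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma.
From soliton equations to integrable cellular automata through a limiting procedure.
Phys. Rev. Lett. {\bf 76}(1996), 3247--3250.
\end{thebibliography}
\end{document}
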